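\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{\bf Solitary waves in granular chains with and without precompression:
the log-KdV limit, uniqueness, and stability for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For solitary waves of the Fermi--Pasta--Ulam lattice with Hertzian exponent $\alpha=1+\eps^2$, we justify the logarithmic Korteweg--de Vries approximation with an error $\OO(\eps^2)$. The bound is uniform down to zero precompression, where the limit is a Gaussian and the rate is optimal. For the uncompressed chain with any exponent $\alpha>1$, we prove that the solitary wave is unique up to translation and scaling, and that it is asymptotically stable in exponentially weighted spaces. We also prove stability for all times of precompressed waves, both in the log-KdV regime and for any $\alpha>1$ under weak precompression.
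\end{abstract}

\section{Introduction}

A chain of elastic beads in Hertzian contact is described by the Fermi--Pasta--Ulam (FPU) lattice
\begin{equation}\label{FPU}
\ddot w_n=\Phi(w_{n+1})-2\Phi(w_n)+\Phi(w_{n-1}),\quad n\in\Z,
\qquad \Phi(w):=(\nu+w)_+^\alpha-\nu^\alpha .
\end{equation}
Here $\alpha>1$, the constant $\nu\ge0$ is the precompression, and $\nu+w_n$ is the overlap of two adjacent beads. Spherical beads correspond to $\alpha=3/2$. The speed of sound $c_s:=(\alpha\nu^{\alpha-1})^{1/2}$ vanishes for $\nu=0$, which is the setting of Nesterenko's solitary wave \cite{Nes}. For $\alpha=1+\eps^2$ and small $\eps$, a formal expansion \cite{Chat,JP} leads to the logarithmic Korteweg--de Vries (log-KdV) equation
\begin{equation}\label{logKdV}
2v_\tau+\tfrac1{12}v_{xxx}+(v\log v)_x=0,
\end{equation}
where $\nu+w_n(t)\approx v(\eps(n-t),\eps^3t)$. The Gaussian $\sqrt e\,e^{-3x^2}$ is a stationary solution of \eqref{logKdV}. Its linearized and conditional orbital stability were studied in \cite{CP}.

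Dumas and Pelinovsky \cite{DP} justified \eqref{logKdV} under precompression. They constructed locally unique solitary waves within $\OO(\eps^{1/6})$ of the log-KdV profile. They also proved stability of these waves, and validity of \eqref{logKdV}, on time intervals of length $\OO(\eps^{-3})$. They left open the case $\nu=0$ and the question of stability on longer intervals.

For smooth potentials, KdV-type approximations have since been extended to logarithmically longer intervals \cite{KP,KL,HJ}. Stability for all times is known in three situations. Friesecke and Pego \cite{FP} treated small waves in the KdV limit, and Mizumachi \cite{Miz} extended their result to the energy space. Mizumachi and Pego \cite{MP} treated the integrable Toda lattice. Herrmann and Matthies \cite{HM} treated the high-energy limit of singular potentials, where they also obtained local uniqueness. For the uncompressed Hertzian chain, solitary waves are known to exist \cite{FW,MacKay,SW,SK} and to decay doubly exponentially \cite{EP}. To our knowledge, neither their uniqueness nor their stability has been proved for any $\alpha>1$.

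This work has three main results. First, we justify the log-KdV approximation of solitary waves uniformly in the precompression, including $\nu=0$. The error is reduced from $\OO(\eps^{1/6})$ to $\OO(\eps^2)$, and uniqueness holds among all solitary waves of the given speed.

Second, for $\nu=0$ and every $\alpha>1$, we show that the solitary wave of a given speed is unique and log-concave.

Third, we prove that this wave is stable for all positive times. No small parameter and no integrable structure is used. We also prove stability for all times of the waves of \cite{DP}, and of weakly precompressed waves for every $\alpha>1$.

The main tool is a transformation of the linearized lattice that removes the neutral modes, together with a Lyapunov functional for the transformed system. The transformation is a lattice counterpart of the iterated Darboux factorization for nonlinear Schr\"odinger equations \cite{CGNT}. The use of monotone functionals for transformed problems follows Martel \cite{Mar1,Mar2}, and the linearized B\"acklund transformation plays a related role in \cite{MP}. For $\nu=0$, the sign of the dissipation comes from an inequality for the energy flux, which we deduce from log-concavity. The passage from linear to nonlinear stability adapts the ideas of \cite{FP,Miz}. We give it in full, because for $\nu=0$ the force need not be $C^2$ and the energy is not coercive.

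The paper is organized as follows. Section 2 states the results. Section 3 treats the log-KdV limit, and Section 4 treats solitary waves without precompression. Sections 5 and 6 prove linearized and nonlinear stability. Section 7 lists the questions that remain open.

\section{Main results}

Equation \eqref{FPU} is invariant under $w_n(t)\mapsto s^2w_n(s^{\alpha-1}t)$, $\nu\mapsto s^2\nu$, so the speed of a travelling wave can be normalized to one. We consider the supersonic case $c_s<1$. A \emph{solitary wave} is a nonzero solution $R\in C^2(\R)$ of
\[
R''(z)=F(z+1)-2F(z)+F(z-1),\qquad F:=\Phi(R),\qquad R(\pm\infty)=0 .
\]
Let $Af(z):=\int_{z-1/2}^{z+1/2}f$ and $\Lambda(z):=(1-|z|)_+$, so that $A^2f=\Lambda*f$. The function $R-\Lambda*F$ is affine and vanishes at infinity. Hence the equation is equivalent to
\begin{equation}\label{wave}
R=\Lambda*F .
\end{equation}
Throughout, we write $P:=AF$ and $P_\pm(z):=P(z\pm\frac12)$. Thus $R=AP$ and $R'=P_+-P_-$.

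For $0\le\nu<1/e$, set
\[
g(v):=v\log v,\qquad h(w):=g(\nu+w)-g(\nu),\qquad G(w):=\int_0^wh .
\]
Stationary solutions $v=\nu+W$ of \eqref{logKdV} with $W(\pm\infty)=0$ satisfy
\begin{equation}\label{stat}
\tfrac1{12}W''+h(W)=0 .
\end{equation}
The function $h$ is strictly convex, negative for small $w>0$, and unbounded. Hence $G$ has exactly one positive zero $w_\nu$, and this zero is simple. Equation \eqref{stat} therefore has a unique even positive decaying solution $W_\nu$. It satisfies $W_\nu(0)=w_\nu$ and depends continuously on $\nu$, with $W_0(x)=\sqrt e\,e^{-3x^2}$.

\begin{theo}\label{th1}
Let $\alpha=1+\eps^2$ and fix $\nu_2\in(0,1/e)$. There exist $\eps_0,C_0>0$ such that, for all $\eps\in(0,\eps_0)$ and $\nu\in[0,\nu_2]$, there is exactly one solitary wave up to translation. It has an even translate $R$, and
\begin{equation}\label{b1}
\sup_{z\in\R}|R(z)-W_\nu(\eps z)|\le C_0\eps^2 .
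\end{equation}
If in addition $\nu\ge\nu_1>0$, then, with $\eps_0$ and $C_n$ depending also on $\nu_1$,
\begin{equation}\label{b2}
\sup_{z\in\R}|R^{(n)}(z)-\eps^nW_\nu^{(n)}(\eps z)|\le C_n\eps^{n+2},\qquad n\ge1 .
\end{equation}
\end{theo}

\begin{rem}
The wave $w_{\rm stat}$ with parameter $\lambda>1$ in \cite[Theorem 1]{DP} is $R/\nu$ with $\nu=(1+\lambda\eps^2)^{-1/\eps^2}=e^{-\lambda}+\OO(\eps^2)$. Its limiting profile is $e^\lambda W_{e^{-\lambda}}$. Since $W_\nu$ is smooth in $\nu>0$, Theorem \ref{th1} replaces $\eps^{1/6}$ by $\eps^2$ in both bounds of that theorem. The exponent in \eqref{b1} is optimal: for $\nu=0$, inequality \eqref{amp} below gives
\[
R(0)\le(1+\eps^2/2)^{1/\eps^2}=\sqrt e\,\bigl(1-\eps^2/8+\OO(\eps^4)\bigr).
\]
\end{rem}

Without precompression, uniqueness needs no restriction on $\alpha$.

\begin{theo}\label{th2}
Let $\nu=0$ and $\alpha>1$. There is exactly one solitary wave up to translation. It is positive, has an even translate, and satisfies $(\log R)''<0$ on $\R$.
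\end{theo}

To discuss stability, we place the bead velocities $p_n$ and the strains $w_n$ in one sequence, $q_{2n}:=p_n$ and $q_{2n+1}:=w_n$. Let $V(w):=\int_0^w\Phi$. Put $(\Phi_j,V_j):=(\Phi,V)$ for odd $j$, and $\Phi_j(p):=p$, $V_j(p):=p^2/2$ for even $j$. The lattice and its conserved energy become
\begin{equation}\label{lattice}
\dot q_j=\Phi_{j-1}(q_{j-1})-\Phi_{j+1}(q_{j+1}),\qquad H(q):=\sum_{j\in\Z}V_j(q_j).
\end{equation}
The energy bounds $\sup_nw_n$ from above, so $|\Phi_j(q_j)|\le C|q_j|$ along each solution. Solutions in $l^2(\Z)$ are therefore global.

We consider the even solitary wave $R$ in three cases.
\begin{itemize}
\item[(A)] $\alpha>1$ is arbitrary and $\nu=0$.
\item[(B)] $\alpha=1+\eps^2$, $\nu\in[\nu_1,\nu_2]\subset(0,1/e)$, and $\eps$ is sufficiently small, depending on $\nu_1,\nu_2$.
\item[(C)] $\alpha>1$ is arbitrary and $\nu>0$ is sufficiently small, depending on $\alpha$. Here $R$ is the continuation of the wave in (A) constructed in Section \ref{s-prop}.
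\end{itemize}
In each case we shall see that $R=R_1$ belongs to a $C^1$ family of even solutions of $c^2R_c=\Lambda*\Phi(R_c)$, for $c$ near $1$. In case (A), $R_c=c^{2/(\alpha-1)}R$. Define
\[
Q_j(c,\xi):=\begin{cases}R_c(j/2-\xi),&j\text{ odd},\\ c^{-1}\bigl(A\Phi(R_c)\bigr)(j/2-\xi),&j\text{ even}.\end{cases}
\]
Then $Q(c,\xi+ct)$ solves \eqref{lattice}. Perturbations are measured by a weighted norm and by the relative energy,
\[
\|\eta\|_{\beta,\xi}^2:=\sum_je^{2\beta(j/2-\xi)}|\eta_j|^2,\qquad
\DD(q,Q):=H(q)-H(Q)-\sum_j\Phi_j(Q_j)(q_j-Q_j).
\]
Since $|a^\alpha-b^\alpha|\ge|a-b|^\alpha$ for $a,b\ge0$, we have
\begin{equation}\label{coercive}
\DD(q,Q)\ge\frac12\sum_{j\ \rm even}|q_j-Q_j|^2+\frac1{\alpha+1}\sum_{j\ \rm odd}|(\nu+q_j)_+-(\nu+Q_j)|^{\alpha+1}.
\end{equation}
If $\nu>0$ and $\DD$ is small, then $\DD$ is comparable to $\|q-Q\|_{l^2}^2$.

\begin{theo}\label{th3}
Let $q$ denote a solution of \eqref{lattice} in $l^2(\Z)$.

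{\rm(i)} In cases {\rm(A)}, {\rm(B)} and {\rm(C)}, for every sufficiently small $\beta>0$ there exist $\delta_0,C_0,\varkappa>0$ with the following property. If
\[
\delta:=\|q(0)-Q(1,0)\|_{l^2}+\|q(0)-Q(1,0)\|_{\beta,0}\le\delta_0,
\]
then there are $c_+,\xi_+$ with $|c_+-1|+|\xi_+|\le C_0\delta$ such that $Q_+(t):=Q(c_+,\xi_++c_+t)$ satisfies
\begin{equation}\label{asym}
\DD(q(t),Q_+(t))\le C_0\delta^2,\qquad\|q(t)-Q_+(t)\|_{\beta,c_+t}\le C_0\delta e^{-\varkappa t},\qquad t\ge0 .
\end{equation}

{\rm(ii)} In cases {\rm(B)} and {\rm(C)}, there exist $\delta_0,C_0>0$ such that $\delta:=\|q(0)-Q(1,0)\|_{l^2}\le\delta_0$ implies
\begin{equation}\label{orb}
\inf_{\xi\in\R}\|q(t)-Q(1,\xi)\|_{l^2}\le C_0\delta,\qquad t\in\R .
\end{equation}
\end{theo}

\begin{rem}
For $\nu=0$, a gap between two beads costs no energy. Accordingly, \eqref{coercive} and \eqref{asym} control velocities and overlaps along the whole chain, whereas gaps are controlled in the weighted norm.
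\end{rem}

\begin{rem}
Bound \eqref{orb} extends the estimate of \cite[Theorem 2]{DP}, modulo translations, to all times. Unlike the finite-time constants there, the constants in Theorem \ref{th3} may depend on $\alpha$ and $\nu$, and hence on $\eps$.
\end{rem}

\section{Justification analysis for solitary waves}

This section proves Theorem \ref{th1}. We begin with facts valid for all $\alpha>1$.

\subsection{Existence and shape of solitary waves}

\begin{lem}\label{l-shape}
Let $c_s<1$. A solitary wave exists. Every solitary wave is positive and smooth, and $R,R',R''$ decay exponentially. After a translation, $R$ is even and nonincreasing on $[0,\infty)$. Moreover,
\begin{gather}
J(z):=\iint_{s,t>0,\ s+t<1}F(z-s)F(z+t)\,ds\,dt=V(R(z)),\label{first}\\
R(0)\le\Phi(R(0)),\qquad V(R(0))\le\tfrac12R(0)^2 .\label{amp}
\end{gather}
\end{lem}

\begin{proof}
We use the following theorem of Smets and Willem \cite{SW}. Suppose that $V(r)=\frac12c_s^2r^2+\tilde V(r)$ for $r\ge0$, where $0\le c_s<1$, $\tilde V\in C^1$, $\tilde V(0)=0$ and $\tilde V'(r)=o(r)$ as $r\to0$. Suppose also that $0<\vartheta\tilde V(r)\le r\tilde V'(r)$ for $r>0$, with some $\vartheta>2$. Then
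\[
\varphi''(z)=V'(\varphi(z+1)-\varphi(z))-V'(\varphi(z)-\varphi(z-1))
\]
has a nonconstant nondecreasing solution with $\varphi'\in L^2(\R)$.

In our case $\tilde V'''(r)=\alpha(\alpha-1)(\nu+r)^{\alpha-2}$. With $\vartheta=\min\{3,\alpha+1\}$, we have $\tilde V'''(sr)\ge s^{\vartheta-3}\tilde V'''(r)$ for $s\ge1$. Hence $\tilde V(sr)\ge s^\vartheta\tilde V(r)$, and the hypotheses hold. The function $R=\varphi(\cdot+1)-\varphi$ is a solitary wave.

Now let $R$ be any solitary wave. Convexity gives $\Phi(r)\ge c_s^2r$, so $\inf R\ge c_s^2\inf R$ and $R\ge0$. By \eqref{wave}, a zero of $R$ would spread to the whole line. Thus $R>0$, and smoothness follows by iteration.

Symmetry is obtained by moving planes in integral form, as in \cite{CLO}. For $z>s$, the function $D_s(z):=R(2s-z)-R(z)$ satisfies
\begin{equation}\label{planes}
D_s(z)=\int_s^\infty[\Lambda(z-y)-\Lambda(z+y-2s)]\,a_s(y)D_s(y)\,dy,
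\end{equation}
where $a_s>0$ is a difference quotient of $\Phi$. The bracket lies in $[0,\Lambda(z-y)]$ and is positive for $|z-y|<1$. Where $D_s<0$, we have $a_s\le\Phi'(R)$. Choose $L$ and $\theta<1$ with $\Phi'(R(y))\le\theta$ for $|y|\ge L$. Taking the supremum of the negative part in \eqref{planes} shows that $D_s\ge0$ whenever
\[
\bigl|\{y\in[-L,L]:\ y>s,\ D_s(y)<0\}\bigr|<(1-\theta)/\sup\Phi'(R).
\]
This holds for $s\ge L$. Let $s_*$ be the least number such that $D_s\ge0$ for all $s\ge s_*$. It is finite because $R(-\infty)=0$. If $D_{s_*}\not\equiv0$, then $D_{s_*}>0$ by \eqref{planes}, so the measure condition holds for $s$ near $s_*$, a contradiction. Hence $R$ is symmetric about $s_*$ and nonincreasing to its right. We translate $s_*$ to $0$. For $z\ge L+1$ we then have $R(z)\le F(z-1)\le\theta R(z-1)$. This gives exponential decay of $R$, and of $R',R''$ by the equation.

Writing $J$ as the integral of $F(a)F(b)$ over $a<z<b<a+1$, we find $J'=F(P_+-P_-)=FR'$. This proves \eqref{first}. The first bound in \eqref{amp} follows from \eqref{wave}. For the second, let $(s,t)$ be uniformly distributed on the triangle in \eqref{first}. Both $F(s)$ and $F(t)$ have mean $R(0)$. The function $F(s)$ is nonincreasing, while the conditional mean of $F(t)$ given $s$ is nondecreasing in $s$. Chebyshev's covariance inequality gives $2J(0)\le R(0)^2$.
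\end{proof}

From now on, solitary waves are taken to be even.

\subsection{Proof of the bound (\ref{b1})}

All constants in this subsection are uniform in $\nu\in[0,\nu_2]$. Set
\[
g_\eps(v):=\eps^{-2}(v^{1+\eps^2}-v),\qquad h_\eps(w):=g_\eps(\nu+w)-g_\eps(\nu)=\eps^{-2}(\Phi(w)-w).
\]
We have $g_\eps\ge g$, and $g_\eps-g=\OO(\eps^2)$ on bounded subsets of $[0,\infty)$. Also, $g_\eps$ is strictly decreasing on $[0,1/e]$. The inequalities \eqref{amp} read $h_\eps(R(0))\ge0$ and $\int_0^{R(0)}h_\eps\le0$. Since $h_\eps(w)\ge g(\nu+w)$, they give
\[
1/e-\nu_2\le R(0)\le C .
\]

The probability density $k(z):=2(1-|z|)_+^3$ satisfies $(k*f)''=12(\Lambda*f-f)$. The Fourier transform of $\Lambda$ is $\hat\Lambda(s)=4s^{-2}\sin^2(s/2)$, and the only real zero of $1-\hat\Lambda$ is a double zero at $0$. Hence $(\hat k-\hat\Lambda)/(1-\hat\Lambda)$ is analytic and $\OO((1+|s|)^{-2})$ in a strip around $\R$. It is therefore the transform of a bounded, exponentially decaying function $\Omega$, and
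\begin{equation}\label{Omega}
k-\Lambda=\Omega-\Omega*\Lambda .
\end{equation}
Put $W(x):=R(x/\eps)$, $Z(x):=(k*F)(x/\eps)$ and $\Omega_\eps:=\eps^{-1}\Omega(\cdot/\eps)$. Then \eqref{wave} gives the exact relations
\begin{equation}\label{ZW}
Z''=-12h_\eps(W),\qquad Z-W=\eps^2\Omega_\eps*h_\eps(W).
\end{equation}
In particular $\|Z-W\|_{L^\infty}\le C\eps^2$. The function $Z$ is even and nonincreasing on $[0,\infty)$.

By convexity, $|g(a)-g(b)|\le C(1+|\log a|)|a-b|$ for $a,b$ in a bounded subset of $(0,\infty)$. Consequently,
\[
Z''+12h(Z)=\OO\bigl(\eps^2(1+|\log(\nu+Z)|)\bigr).
\]
Multiply by $Z'$ and integrate over $(0,\infty)$. Since $Z$ is monotone there and the logarithm is integrable, we obtain $G(Z(0))=\OO(\eps^2)$. The value $Z(0)$ lies in a fixed compact subset of $(0,\infty)$, so $Z(0)=w_\nu+\OO(\eps^2)$.

Choose $L$ with $\max_{\nu\le\nu_2}(\nu+W_\nu(L))<1/e$. On $[0,L]$ the profiles $W_\nu$ are bounded away from zero, and Gronwall's inequality yields $|Z-W_\nu|\le C\eps^2$. On $[L,\infty)$, monotonicity keeps $\nu+W$ and $\nu+W_\nu$ in an interval where $g'\le-c_1<0$. There we have
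\[
(Z-W_\nu)''=a(x)(W-W_\nu)+\OO(\eps^2),\qquad a(x)\ge12c_1 .
\]
At an interior maximum of $Z-W_\nu$, this forces $W-W_\nu\le C\eps^2$, and hence $Z-W_\nu\le C\eps^2$. Minima are treated in the same way. Since $Z-W_\nu$ vanishes at infinity, \eqref{b1} holds for every even solitary wave.

\subsection{Proof of the bound (\ref{b2})}

We prove relative estimates, which will also be needed in Section \ref{s-B}.

\begin{lem}\label{l-rel}
For $\nu\in[\nu_1,\nu_2]$ and small $\eps$, we have $|W^{(n)}|\le C_nW$ for all $n$, and
\begin{equation}\label{rel}
W''=-12h(W)+\OO(\eps^2W),\qquad (W')^2=-24G(W)+\OO(\eps^2W^2).
\end{equation}
\end{lem}

\begin{proof}
Now $h_\eps-h=\OO(\eps^2)$ in every $C^n$ norm on bounded subsets of $[0,\infty)$, and $h_\eps(0)=h(0)=0$. In particular, $F=(1+\OO(\eps^2))R$. We have $k\le2\Lambda$, and monotonicity gives $k*F\ge F/2$ for $|z|\ge1$. Using \eqref{b1} for $|z|\le1$, we conclude that $Z$ and $W$ are comparable on $\R$. Thus $|Z''|\le CZ$.

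A positive function on $\R$ with $|f''|\le C^2f$ satisfies $|f'|\le Cf$. Otherwise $s=f'/f$, which solves $s'=f''/f-s^2$, would blow up in one direction. Applying this to $Z$ gives $W(x+y)\le Ce^{C|y|}W(x)$.

By \eqref{Omega}, $\Omega''=k''-\Lambda''+\Omega*\Lambda''$ is a finite measure with an exponential moment. Hence convolution with $\Omega_\eps$ or with $\eps^2\Omega_\eps''$ preserves bounds of the form $|f|\le CW$, uniformly for small $\eps$. From \eqref{ZW},
\[
W''+12h_\eps(W)=-\eps^2\Omega_\eps''*h_\eps(W)=-\eps^2\Omega_\eps*(h_\eps(W))''.
\]
The first equality gives $|W''|\le CW$, hence $|W'|\le CW$, and then all higher bounds by induction. The second gives the first formula in \eqref{rel}, with an error that can be differentiated any number of times. Multiplying by $W'$ and integrating over $(|x|,\infty)$ gives the second formula.
\end{proof}

Thus $(W-W_\nu)''=-12(h(W)-h(W_\nu))+\OO(\eps^2)$ in every $C^n(\R)$. By \eqref{b1}, the second derivative of $W-W_\nu$ is $\OO(\eps^2)$. The first is $\OO(\eps^2)$ by interpolation, and \eqref{b2} follows by induction.

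\subsection{Uniqueness and nondegeneracy}

\begin{lem}\label{l-nondeg}
Let $\nu\in[0,\nu_2]$ and let $\eps$ be small. For even solitary waves $R,\tilde R$, possibly equal, put $a:=\int_0^1\Phi'(sR+(1-s)\tilde R)\,ds$. Then $D=\Lambda*(aD)$ has no nonzero even continuous solution vanishing at infinity.
\end{lem}

\begin{proof}
Suppose that solutions with $\|D\|_{L^\infty}=1$ exist along a sequence $\eps\to0$. We may assume that the precompressions converge to some $\nu$. Since $0<a<1$ for $\eps|z|\ge L$, the maximum of $|D|$ is attained where $\eps|z|\le L+\eps$. By \eqref{b1}, $\eps^{-2}(a(x/\eps)-1)\to h'(W_\nu(x))$ locally uniformly. Furthermore,
\[
(k*(aD))''=-12(a-1)D,\qquad k*(aD)-D=\Omega*((a-1)D),
\]
and $(a-1)D$ is uniformly bounded. Hence a subsequence of $D(\cdot/\eps)$ converges locally uniformly to a bounded, even, nonzero solution of $D_0''+12h'(W_\nu)D_0=0$. The Wronskian $D_0W_\nu''-D_0'W_\nu'$ is constant, and it is nonzero at $x=0$. But it tends to zero along a sequence $x\to\infty$ on which $D_0'$ is bounded, a contradiction.
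\end{proof}

Taking $D=R-\tilde R$ completes the proof of Theorem \ref{th1}.

\section{Solitary waves without precompression}

In this section $\nu=0$ and $\alpha>1$ is arbitrary. We prove Theorem \ref{th2} and the inequality on which stability rests. We have $F=R^\alpha$. The function $m:=-R'/R$ is odd and nonnegative on $[0,\infty)$.

\subsection{Behaviour at infinity}

\begin{lem}\label{l-tail}
As $z\to\infty$, we have $m(z)\to\infty$ and $m(z)\le Ce^{Cz}$. In particular, $R$ decays faster than any exponential.
\end{lem}

\begin{proof}
For $z\ge1$, monotonicity gives $R\le P_-$ and $P_+\le F$, so $m=(P_--P_+)/R\ge1-R^{\alpha-1}$. Differentiating \eqref{wave} gives $m(z)\ge\alpha\min_{[z-1,z+1]}m$. Thus $\liminf m\ge1$ and $\liminf m\ge\alpha\liminf m$, whence $m\to\infty$.

Let $z\ge1$ and $\bar m:=\max_{[0,z-1/2]}m$. Since $F\le F(z-1)$ on $[z-1,z]$,
\[
R(z)\ge\int_0^1sF(z-1+s)\,ds\ge\frac{P_-(z)^2}{2F(z-1)}.
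\]
Also $P_-(z)\ge F(z-1)\int_0^{1/2}e^{-\alpha\bar ms}ds\ge F(z-1)/(2+\alpha\bar m)$. Hence $m(z)\le P_-(z)/R(z)\le4+2\alpha\bar m$. Iteration gives the exponential bound.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We apply the sliding method \cite{BN} to logarithmic derivatives. The comparison principle behind it is that a log-concave kernel preserves monotone ratios \cite{Karlin}.

Let $R_1,R_2$ be two even solitary waves, and let $m_i:=-R_i'/R_i$. For $a>0$, put $\tilde R:=R_2(\cdot+a)$, $\tilde F:=\tilde R^\alpha$, $\rho:=R_1/\tilde R$, and
\[
D(z):=\tilde R(z)\rho'(z)=R_1(z)\bigl(m_2(z+a)-m_1(z)\bigr).
\]
By \eqref{wave}, $\rho=\tilde R^{-1}\Lambda*(\tilde F\rho^\alpha)$. Let $\pi(z,y):=\tilde R(z)^{-1}\int_y^\infty\Lambda(z-t)\tilde F(t)\,dt$. Differentiation and integration by parts give $\rho'(z)=\int\partial_z\pi(z,y)(\rho^\alpha)'(y)\,dy$, that is,
\begin{equation}\label{slide}
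D(z)=\int_{z-1}^{z+1}K(z,y)D(y)\,dy,\qquad K(z,y):=\alpha R_1(y)^{\alpha-1}\frac{\tilde R(z)\,\partial_z\pi(z,y)}{\tilde F(y)} .
\end{equation}
For $|z-y|<1$ we have $K>0$, because $\Lambda'/\Lambda$ is strictly decreasing on $(-1,1)$ and
\[
\tilde R(z)^2\partial_z\pi=\iint_{s<y<t}[\Lambda'(z-t)\Lambda(z-s)-\Lambda'(z-s)\Lambda(z-t)]\tilde F(s)\tilde F(t)\,ds\,dt .
\]
If also $z\ge1$, then $\tilde F$ is nonincreasing on $[y,\infty)$, so
\[
\tilde R(z)\partial_z\pi=\int_y^\infty[\Lambda'(z-t)+m_2(z+a)\Lambda(z-t)]\tilde F(t)\,dt\le(2+m_2(z+a))\tilde F(y).
\]
At a point $z\ge1$ where $D(z)<0$, we therefore have $K(z,y)\le\alpha(2+m_1(z))R_1(z-1)^{\alpha-1}$. By Lemma \ref{l-tail}, this is at most $1/4$ for $z\ge L$, where $L\ge1$ does not depend on $a$. The negative part of $D$ on $[0,\infty)$ is bounded by $|R_1'|$. Taking its supremum in \eqref{slide}, we see that $D\ge0$ on $[0,L]$ implies $D\ge0$ on $[0,\infty)$. We enlarge $L$ so that this also holds with $R_1$ and $R_2$ exchanged.

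Let $\mathcal S$ be the set of $a>0$ for which $m_2(z+a)\ge m_1(z)$ on $\R$. This inequality is automatic on $[-a,0]$. On $(-\infty,-a]$ it is equivalent, by oddness, to $m_1(\cdot+a)\ge m_2$ on $[0,\infty)$. Hence $a\in\mathcal S$ if and only if
\begin{equation}\label{compact}
m_2(z+a)\ge m_1(z)\quad\text{and}\quad m_1(z+a)\ge m_2(z)\qquad\text{for }z\in[0,L].
\end{equation}
The set $\mathcal S$ is closed in $(0,\infty)$, and it contains all large $a$ by Lemma \ref{l-tail}. If $a\in\mathcal S$, then $D\not\equiv0$, since $R_1$ cannot be symmetric about both $0$ and $-a$. By \eqref{slide}, $D>0$ everywhere. The inequalities \eqref{compact} are then strict, so $\mathcal S$ is open. Thus $\mathcal S=(0,\infty)$.

Letting $a\to0$ gives $m_2\ge m_1$, so $m_1=m_2$ by oddness. The constant ratio $\rho=R_1/R_2$ satisfies $\rho=\rho^\alpha$, and $R_1=R_2$. Finally, $\mathcal S=(0,\infty)$ means that $m$ is nondecreasing. Thus $R$ and $F$ are log-concave, and so is $P=AF$, as a convolution of log-concave functions. The next lemma completes the proof of Theorem \ref{th2}.

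\begin{lem}\label{l-curv}
We have $m'\ge2\frac{\alpha-1}{\alpha+1}\frac FR$. In particular, $\alpha m'\ge(\alpha-1)F/R$.
\end{lem}

\begin{proof}
The wave equation gives
\[
R^2m'=(R')^2-RR''=(P_+-P_-)^2+2RF-R\,[F(z+1)+F(z-1)].
\]
For $s,t\in[0,1]$, log-concavity gives $F(z+s)F(z+t)\ge F(z+1)F(z+s+t-1)$. Integrating over the unit square, we get $P_+^2\ge RF(z+1)$. Likewise $P_-^2\ge RF(z-1)$.

For $s+t>1$, log-concavity also gives $F(z-s)F(z+t)\le F(z-(1-t))F(z+(1-s))$. Hence $P_+P_-\le2J$. It follows that $R^2m'\ge2RF-4J$, and $J=RF/(\alpha+1)$ by \eqref{first}.
\end{proof}

\subsection{An inequality for the energy flux}

The product $P_-F$ is the energy flux from a bead into the next contact. Define
\[
d(z):=\frac{d}{dz}\log\frac{P_-}F=\alpha m+\frac{P_-'}{P_-},\qquad
\HH(z):=\int_z^\infty P_-F,\qquad\gamma:=\frac{\alpha-1}{2(\alpha+1)} .
\]

\begin{prop}\label{p-flux}
For every $\alpha>1$ and $z\in\R$, we have $d(z)\HH(z)>\gamma P_-(z)F(z)$.
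\end{prop}

\begin{proof}
Put $\Theta:=2Rd/((\alpha-1)P_-)$. Since $J=RF/(\alpha+1)$, the claim is $\Theta\HH/J>1$. Note that
\begin{equation}\label{HJ}
\HH(z)>\int_z^{z+1}P_-F=J(z)+\tfrac12P_+(z)^2 .
\end{equation}
Fix $z$ and let $\Pi(y):=\int_{z-1}^yF$. Lemma \ref{l-curv} gives
\begin{equation}\label{dlow}
P_-d=\int_{z-1}^z\alpha(m(z)-m(y))F(y)\,dy=\int_{z-1}^z\alpha m'\Pi\ge(\alpha-1)\int_{z-1}^z\frac{F\Pi}R .
\end{equation}
Since $\int_{z-1}^zF\Pi=P_-^2/2$, it follows that $\Theta\ge R(z)/R(0)$.

For $z\le0$ we have $\HH(z)\ge\HH(0)>J(0)$, so $\Theta\HH/J>(R(0)/R(z))^\alpha\ge1$.

Let $z>0$ and put $r:=P_+/P_-\in(0,1)$. Since $J\le P_+P_-$, \eqref{HJ} gives $\HH/J>1+r/2$. We claim that
\begin{equation}\label{two}
\Theta\ge2(1-r)\qquad\text{and}\qquad\Theta\ge\frac{2r}{1+r}.
\end{equation}
These bounds suffice. If $r+r^2\le1$, the first gives $\Theta(1+r/2)\ge2-r-r^2\ge1$. If $r+r^2\ge1$, the second gives $\Theta(1+r/2)\ge(2r+r^2)/(1+r)\ge1$.

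Since $P$ is log-concave, $R'=AP'\le(P_-'/P_-)R$. Hence $d\ge(\alpha-1)m=(\alpha-1)(P_--P_+)/R$, which is the first bound in \eqref{two}.

For the second bound, suppose first that $z\le1/2$. Log-concavity of $P$ gives $R\ge P_-\int_0^1r^s\,ds$, so $m(z)\le\log(1/r)$. Therefore
\[
\Theta\ge\frac{R(z)}{R(0)}\ge e^{-m(z)/2}\ge\sqrt r\ge\frac{2r}{1+r}.
\]
Suppose now that $z\ge1/2$. On $[z-1,z]$, the function $F/R=R^{\alpha-1}$ is smallest at $z$. Also $F(z-s)\ge F(z-1+s)$ for $s\in[\frac12,1]$, so
\[
\int_{z-1}^z\Pi=\int_0^1sF(z-s)\,ds\ge\tfrac12P_-.
\]
Thus \eqref{dlow} gives $\Theta\ge F/P_-$. With $a:=\alpha m(z)>0$, we have $F(z+s)\le F(z)e^{-as}$ for all $s$. Hence
\[
\frac F{P_-}\Bigl(1+\frac1r\Bigr)=\frac F{P_-}+\frac F{P_+}\ge\frac a{e^a-1}+\frac a{1-e^{-a}}=a\coth\frac a2\ge2 .
\]
This proves \eqref{two}.
\end{proof}

\section{Linearized stability of solitary waves}

Write $Q(t):=Q(1,t)$, $Y_j:=\Phi_j(Q_j)>0$ and $b_j:=\Phi_j'(Q_j)>0$. Thus $Y_j(t)$ equals $P(j/2-t)$ for even $j$ and $F(j/2-t)$ for odd $j$, and
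\[
\dot Y_j=b_j(Y_{j-1}-Y_{j+1}).
\]
The linearization of \eqref{lattice} is
\begin{equation}\label{lin}
\dot\eta_j=b_{j-1}\eta_{j-1}-b_{j+1}\eta_{j+1}.
\end{equation}
It conserves the linearized energy $\mathcal L\eta:=\sum_jY_j\eta_j$. It has the solution $\dot Q$, and $\mathcal L\dot Q=0$.

Let $l^2_\beta$ be the complex sequence space with norm $\|\cdot\|_{\beta,0}$, and let $\mathcal U(t,s)$ be the evolution operator of \eqref{lin}. Since $b_{j+2}(t+1)=b_j(t)$, the dynamics is governed by the monodromy operator
\[
M:=S\,\mathcal U(1,0),\qquad(S\eta)_j:=\eta_{j+2}.
\]
This section proves the following result.

\begin{prop}\label{p-lin}
In cases {\rm(A)}, {\rm(B)} and {\rm(C)}, there is $\beta_0>0$ with the following properties. The family $Q(c,\xi)$ exists for $c$ near $1$ and is $C^1$ in the norm $\sup_je^{3\beta_0|j|/2}|q_j|$. The derivative of $H(Q(c,0))$ at $c=1$ is nonzero. For $\beta\in(0,\beta_0)$, the $M$-invariant plane spanned by $\partial_\xi Q(1,0)$ and $\partial_cQ(1,0)$ has a closed invariant complement in $l^2_\beta$, on which the spectral radius of $M$ is less than one.
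\end{prop}

\subsection{Reduction to an eigenvalue problem}

Let $M_0$ be the monodromy operator of \eqref{lin} with $b_j$ replaced by $\Phi_j'(0)$. By the Fourier transform, its spectrum in $l^2_\beta$ consists of the numbers
\[
\exp\Bigl(is-\beta\pm2ic_s\sin\frac{s+i\beta}2\Bigr),\qquad s\in\R .
\]
Its spectral radius is $\exp(-\beta+2c_s\sinh(\beta/2))$. This is less than one for $0<\beta<\beta_*$, where $\beta_*$ is the positive root of $2c_s\sinh(\beta/2)=\beta$, and $\beta_*=\infty$ if $\nu=0$.

The coefficients $b_j-\Phi_j'(0)$ decay exponentially as $|j|\to\infty$. By Duhamel's formula, $M-M_0$ is compact on $l^2_\beta$, and it maps $l^2_\beta$ into $l^2_{\beta'}$ whenever $|\beta-\beta'|$ is below a fixed positive number. Hence, for $\beta\in(0,\beta_*)$, the spectrum of $M$ in $\{|\theta|\ge1\}$ consists of finitely many isolated eigenvalues of finite multiplicity. Let $\mathcal N$ be the corresponding spectral subspace. For $|\theta|\ge1$,
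\[
\eta=\sum_{n\ge0}\theta^{-n-1}M_0^n\bigl[(M-M_0)\eta-(M-\theta)\eta\bigr].
\]
Repeated use of this formula along Jordan chains shows that $\mathcal N$ lies in $l^2_\beta$ for every $\beta\in(0,\beta_*)$. In particular, $\mathcal N$ does not depend on $\beta$. The main step is the following lemma.

\begin{lem}\label{l-rigid}
In cases {\rm(A)} and {\rm(B)}, suppose that $\eta(0)\in\mathcal N$, $\mathcal L\eta(0)=0$, and $(M-\theta)\eta(0)\in\C\dot Q(0)$ for some $|\theta|\ge1$. Then $\eta(0)\in\C\dot Q(0)$.
\end{lem}

\subsection{Strategy to prove Lemma \ref{l-rigid}}

Let $\eta(t)$ be the corresponding solution of \eqref{lin}. For some constant $a$,
\begin{equation}\label{floq}
\eta_{j+2}(t+1)=\theta\eta_j(t)+a\dot Q_j(t).
\end{equation}
Set $y_j:=\eta_{j+1}+\eta_{j+3}+\cdots$. Then $\eta_j=y_{j-1}-y_{j+1}$ and $\dot y_j=b_j\eta_j$, so $y$ solves the same system as $Y$. For every $\beta\in(0,\beta_*)$,
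\begin{equation}\label{ydecay}
|y_j(t)|\le C_\beta e^{-\beta j/2},\qquad j\in\Z,\quad t\in[0,1].
\end{equation}
Define
\[
\sigma_j:=Y_jY_{j+1},\qquad e_j:=Y_{j+1}y_j-Y_jy_{j+1},\qquad E_j:=\sum_{i\ge j}e_i=-\sum_{i<j}e_i .
\]
The two sums agree because $\sum_ie_i=\mathcal L\eta=0$. The solution $\eta=\dot Q$ corresponds to $y=Y$ and $e=0$. Hence \eqref{floq} gives
\begin{equation}\label{Efloq}
E_{j+2}(t+1)=\theta E_j(t).
\end{equation}
Conversely, $e(0)=0$ implies $y(0)\in\C Y(0)$. It therefore suffices to prove that $e=0$.

Direct differentiation gives
\[
\dot e_j=b_j(Y_{j+1}y_{j-1}-Y_{j-1}y_{j+1})-b_{j+1}(Y_{j+2}y_j-Y_jy_{j+2}).
\]
The sum defining $\dot E_j$ telescopes, and we obtain
\begin{equation}\label{Eeq}
\dot E_j=b_jY_{j-1}Y_{j+1}\Bigl(\frac{E_{j-1}-E_j}{\sigma_{j-1}}+\frac{E_j-E_{j+1}}{\sigma_j}\Bigr).
\end{equation}
Equivalently, $\zeta_j:=E_j/Y_j$ solves
\begin{equation}\label{zeta}
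\dot\zeta_j=\tilde b_j(\zeta_{j-1}-\zeta_{j+1}),\qquad\tilde b_j:=b_j\frac{Y_{j-1}Y_{j+1}}{Y_j^2}.
\end{equation}
For $t\in[0,1]$ and large $j$, the sequence $Y_j$ is nonincreasing by Lemma \ref{l-shape}. For such $j$, with $s_j:=\sum_{i\ge j}|y_i|$,
\begin{equation}\label{Eahead}
|E_j|\le Y_j|y_{j+1}|+2Y_{j+1}s_j\le3Y_js_j .
\end{equation}
In each case we construct a nonnegative quadratic functional of $E$ that travels with the wave and decreases in time. Because $|\theta|\ge1$, its dissipation must vanish.

\subsection{Proof of Lemma \ref{l-rigid} in case (A)}

Let $l_j:=\dot Y_j/Y_j$, and let $H_j:=\sum_{i\le j}V_i(Q_i)$ be the energy of the wave up to site $j$. Since $\frac d{dt}V_j(Q_j)=\sigma_{j-1}-\sigma_j$, we have $H_j(t)=\int_t^\infty\sigma_j$. Define
\[
T_j:=\frac{H_j}{\sigma_j},\qquad\omega_j:=T_j-T_{j-1},\qquad\mu_j:=b_jY_{j-1}Y_{j+1}\omega_j,\qquad\mathcal V(t):=\sum_j\omega_j|E_j|^2 .
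\]

\emph{Signs of the weights.} Put $z=(j+1)/2-t$ for even $j$, and $z=t-j/2$ for odd $j$. Since $P$ and $F$ are even, in both cases
\[
l_{j+1}-l_j=d(z)>0,\qquad\sigma_j=P_-(z)F(z).
\]
For odd $j$ we also have $H_j=\HH(z)$. The formula
\[
T_j(t)=\int_t^\infty\exp\Bigl(\int_t^s(l_j+l_{j+1})\Bigr)ds
\]
shows that $T_j$ increases strictly with $j$. Hence $\omega_j>0$ and $\mu_j>0$.

By homogeneity, $\vartheta_j:=b_jV_j(Q_j)/Y_j^2$ equals $\frac12$ for even $j$ and $\frac\alpha{\alpha+1}=\frac12+\gamma$ for odd $j$. From $\mu_j=b_j(Y_{j-1}H_j-Y_{j+1}H_{j-1})/Y_j$ and $H_j-H_{j-1}=V_j(Q_j)$, we get
\begin{equation}\label{mu}
\mu_j=l_jH_j+\vartheta_j\sigma_j=l_jH_{j-1}+\vartheta_j\sigma_{j-1}.
\end{equation}
Use the first expression for $\mu_j$ and the second for $\mu_{j+1}$. This yields
\begin{equation}\label{mono}
\mu_{j+1}-\mu_j=(l_{j+1}-l_j)H_j+(-1)^j\gamma\sigma_j>0 .
\end{equation}
The sign is clear for even $j$. For odd $j$ it is exactly Proposition \ref{p-flux}.

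\emph{The balance law.} Adding the same two expressions gives
\[
\dot T_j=-1-(l_j+l_{j+1})T_j=\gamma-\frac{\mu_j+\mu_{j+1}}{\sigma_j}.
\]
The constant $\gamma$ cancels in $\dot\omega_j$. Together with \eqref{Eeq}, this gives
\begin{align*}
\frac d{dt}\bigl(\omega_j|E_j|^2\bigr)={}&\frac{(\mu_{j-1}-\mu_j)|E_j|^2+2\mu_j\operatorname{Re}(E_{j-1}\bar E_j)}{\sigma_{j-1}}\\
&-\frac{(\mu_{j+1}-\mu_j)|E_j|^2+2\mu_j\operatorname{Re}(E_j\bar E_{j+1})}{\sigma_j}.
\end{align*}
Denote the first fraction by $\Psi_{j-1}$. Since $e_j=E_j-E_{j+1}$, the identity becomes
\begin{equation}\label{balance}
\frac d{dt}\bigl(\omega_j|E_j|^2\bigr)=\Psi_{j-1}-\Psi_j-\frac{\mu_{j+1}-\mu_j}{\sigma_j}|e_j|^2 .
\end{equation}
Moreover, $|\Psi_j|\le\mu_{j+1}\sigma_j^{-1}(|E_{j+1}|^2+2|E_j||E_{j+1}|)$.

\emph{Behaviour as $j\to-\infty$.} All estimates below are uniform in $t\in[0,1]$. By \eqref{ydecay} and Lemma \ref{l-tail}, $E_j=-\sum_{i<j}e_i$ decays faster than any exponential. The weights $\omega_j\le T_j$ are bounded. Since $l_{j+1}\le0$, \eqref{mu} gives $\mu_{j+1}\le\sigma_j$. Thus $\Psi_j\to0$, and this tail of $\mathcal V$ converges.

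\emph{Behaviour as $j\to+\infty$.} Since $\beta_*=\infty$, the sequence $s_j$ decays faster than any exponential. The increasing sequence $l_j$ equals $\alpha m(j/2-t)$ for odd $j$. By Lemma \ref{l-tail} and \eqref{mu}, $l_j$ and $\mu_j$ grow at most exponentially. Hence \eqref{Eahead} gives $|\Psi_j|\le C\mu_{j+1}s_j^2\to0$, and also
\[
\omega_j|E_j|^2\le C\frac{|E_j|^2}{\sigma_j}\le C\frac{Y_j}{Y_{j+1}}|y_{j+1}|^2+Cs_j^2,
\qquad\frac{Y_j}{Y_{j+1}}\le1+\frac{l_{j+1}}{b_{j+1}} .
\]
It remains to compensate for the small divisor $b_{j+1}$. Iterating \eqref{floq} backwards and using $|\theta|\ge1$, we get
\[
|\eta_j(s)|\le C_\beta(1+|s|)e^{-\beta(j/2-s)},\qquad s\le1,
\]
for every $\beta>0$. In particular, $y_j(-\infty)=0$. For large $j$, the coefficient $b_j(s)$ is nondecreasing on $(-\infty,1]$. Integrating $\dot y_j=b_j\eta_j$ gives $|y_j(t)|\le C_\beta b_j(t)e^{-\beta j/2}$. So this tail of $\mathcal V$ converges as well.

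We now integrate \eqref{balance} over $[0,1]$ and sum over $j$. Since $\omega_{j+2}(1)=\omega_j(0)$, \eqref{Efloq} gives
\[
0\le(|\theta|^2-1)\mathcal V(0)=\mathcal V(1)-\mathcal V(0)=-\int_0^1\sum_j\frac{\mu_{j+1}-\mu_j}{\sigma_j}|e_j|^2\,dt .
\]
By \eqref{mono}, $e=0$. \qed

\subsection{Proof of Lemma \ref{l-rigid} in case (B)}\label{s-B}

Here we use \eqref{zeta}. Let $\kappa:=(-12h'(0))^{1/2}$, so that $\beta_*=\eps\kappa(1+o(1))$ as $\eps\to0$. As functions of $z=j/2-t$, the coefficients $\tilde b_j$ for even and odd $j$ are
\[
\tilde b^{\rm e}=\frac{F(z-\frac12)F(z+\frac12)}{P(z)^2},\qquad\tilde b^{\rm o}=\Phi'(R)\frac{P_-P_+}{F^2}.
\]
By Lemma \ref{l-rel}, all derivatives of $\log W$ of positive order are bounded uniformly in $\eps$. Taylor's formula gives $\tilde b^{\rm e}=1+\eps^2B^{\rm e}(\eps z)$ and $\tilde b^{\rm o}=1+\eps^2B^{\rm o}(\eps z)$, where $B^{\rm e},B^{\rm o}$ and all their derivatives are uniformly bounded. Moreover, both $F(z-\frac12)F(z+\frac12)/F^2$ and $P_-P_+/P^2$ equal $1+\frac14\eps^2(\log W)''+\OO(\eps^4)$. Expanding the product $\tilde b^{\rm e}\tilde b^{\rm o}$ and using \eqref{rel}, we find
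\[
\Gamma:=-B^{\rm e}-B^{\rm o}=-h'(W)-\tfrac12(\log W)''+\OO(\eps^2)=\frac{\Upsilon(W)-2G(W)}{W^2}+\OO(\eps^2),
\]
where $\Upsilon(w):=6wh-10G-w^2h'$.

We have $\Upsilon(0)=\Upsilon'(0)=0$ and $\Upsilon''=2wh''-w^2h'''>0$ for $w>0$. (The signs of $h''$ and $h'''$ used here are those in H\"owing's criterion \cite{How} for KdV-type equations.) Since $G\le0$ on $[0,w_\nu]$, the function $(\Upsilon-2G)/w^2$ is continuous and positive on that interval, with value $\kappa^2/12$ at $w=0$. Hence $\Gamma\ge2\gamma_0$ on $\R$ for small $\eps$, with $\gamma_0>0$ independent of $\eps$.

The Riccati equation $s'=12(\Gamma-\gamma_0)-s^2$ leaves the interval $[(12\gamma_0)^{1/2},(12\sup\Gamma)^{1/2}]$ forward invariant. It therefore has a solution on $\R$ with values in this interval, and $\limsup_{x\to\infty}s\le\kappa+\OO(\eps^2)$. The function $X:=\exp\int_0^xs$ satisfies
\[
\Gamma X-\tfrac1{12}X''=\gamma_0X,\qquad X'\ge(12\gamma_0)^{1/2}X,\qquad|X^{(n)}|\le C_nX .
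\]
Set $\mu^{\rm o}(z):=X(\eps z)$ and $\mu^{\rm e}:=\tilde b^{\rm e}A\mu^{\rm o}$. Let $\mu_j(t)$ be $\mu^{\rm e}(j/2-t)$ or $\mu^{\rm o}(j/2-t)$ according to the parity of $j$. Since $\mu^{\rm e}=(1+\OO(\eps^2))\mu^{\rm o}$, we have $\mu_{j+1}>\mu_j>0$ for small $\eps$.

Consider $r_j:=\frac d{dt}(\mu_j/\tilde b_j)+\mu_{j+1}-\mu_{j-1}$. It vanishes for even $j$. For odd $j$,
\[
r_j=-\frac d{dz}\Bigl(\frac{\mu^{\rm o}}{\tilde b^{\rm o}}-A\mu^{\rm e}\Bigr)
=-\eps^3\bigl(\Gamma X-\tfrac1{12}X''\bigr)'+\OO(\eps^5X)=-\eps^3\gamma_0X'+\OO(\eps^5X)<0 .
\]

Next we check that $\mu_j|\zeta_j|^2$ decays exponentially at both ends. As $j\to+\infty$, \eqref{ydecay} and \eqref{Eahead} with $\beta=\frac34\eps\kappa$ give $|\zeta_j|^2\le Ce^{-3\eps\kappa z/2}$, whereas $\mu_j\le Ce^{5\eps\kappa z/4}$. As $j\to-\infty$, \eqref{rel} gives $Y_i\le CY_je^{-\eps\kappa(j-i)/4}$ for $i\le j$. The formula $E_j=-\sum_{i<j}e_i$ then yields $|\zeta_j|\le C_\beta e^{\beta|j|/2}$ for arbitrarily small $\beta>0$, whereas $\mu_j$ decays exponentially.

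Summation by parts in \eqref{zeta} is thus justified, and it gives
\[
\frac d{dt}\sum_j\frac{\mu_j}{\tilde b_j}|\zeta_j|^2=\sum_jr_j|\zeta_j|^2-\sum_j(\mu_{j+1}-\mu_j)|\zeta_{j+1}-\zeta_j|^2 .
\]
By \eqref{Efloq}, the functional on the left is multiplied by $|\theta|^2\ge1$ between $t=0$ and $t=1$. Hence $\zeta_j$ does not depend on $j$. Since $\zeta_j\to0$ as $j\to+\infty$, we get $\zeta=0$ and $e=0$. \qed

\subsection{Proof of Proposition \ref{p-lin}}\label{s-prop}

For small $\beta_0\in(0,\beta_*)$, let $\mathcal X$ be the space of even continuous functions with finite norm $\sup_ze^{4\beta_0|z|}|D(z)|$. The map $(D,c)\mapsto c^2D-\Lambda*\Phi(D)$ is $C^1$ on $\mathcal X\times\R$. The map and its derivative also depend continuously on $\nu\ge0$. Its derivative in $D$ at $(R,1)$ is
\begin{equation}\label{IFT}
D\mapsto D-\Lambda*(\Phi'(R)D),
\end{equation}
which is a compact perturbation of the invertible operator $D\mapsto D-c_s^2\Lambda*D$. If \eqref{IFT} is injective, the implicit function theorem gives a $C^1$ family $R_c\in\mathcal X$. The stated regularity of $Q(c,\xi)$ then follows from the equation. In case (B), injectivity is Lemma \ref{l-nondeg}. In case (A), the family is given by scaling.

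Differentiating the solutions $Q(c,\xi+ct)$ at $(c,\xi)=(1,0)$ gives
\[
M\partial_\xi Q=\partial_\xi Q=\dot Q(0)\ne0,\qquad M\partial_cQ=\partial_cQ+\partial_\xi Q .
\]
So $\partial_\xi Q$ and $\partial_cQ$ are independent vectors of $\mathcal N$. In cases (A) and (B), Lemma \ref{l-rigid} says that the operator induced by $M$ on the finite-dimensional space $(\mathcal N\cap\ker\mathcal L)/\C\dot Q(0)$ has no eigenvalue. This space is therefore zero. Hence $\dim\mathcal N=2$, and $\frac d{dc}H(Q(c,0))|_{c=1}=\mathcal L\partial_cQ\ne0$. This settles cases (A) and (B).

For case (C), we first show that \eqref{IFT} is injective at $\nu=0$. Let $D$ be in its kernel. Set $\eta_j(t)=D(j/2-t)$ for odd $j$ and $\eta_j(t)=A(\Phi'(R)D)(j/2-t)$ for even $j$. Then $\eta$ solves \eqref{lin} and $M\eta(0)=\eta(0)$. By case (A), $\eta$ is a multiple of $\dot Q$, so $D$ is a multiple of $R'$. Since $D$ is even, $D=0$.

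The implicit function theorem now continues the family $R_c$ to small $\nu>0$. For fixed small $\beta$, the operator $M$ is continuous in $\nu$ in the norm of operators on $l^2_\beta$. Continuity of Riesz projections gives $\dim\mathcal N\le2$ for small $\nu$, and hence $\dim\mathcal N=2$. Finally, $\mathcal L\partial_cQ\ne0$ by continuity. \qed

\section{Nonlinear stability of solitary waves}

This section proves Theorem \ref{th3}. Fix $\beta\in(0,\beta_0)$. By Proposition \ref{p-lin} and the periodicity of \eqref{lin}, there is an integer $N$ with the following property. For all $\xi\in\R$ and all real $\eta\in l^2_\beta$,
\begin{equation}\label{split}
\mathcal U(\xi+N,\xi)\eta=a\,\partial_cQ(1,\xi+N)+a'\,\partial_\xi Q(1,\xi+N)+\tilde\eta,
\end{equation}
where $a,a'\in\R$, $|a|+|a'|\le C\|\eta\|_{\beta,\xi}$ and $\|\tilde\eta\|_{\beta,\xi+N}\le\frac14\|\eta\|_{\beta,\xi}$. Constants below may depend on $N$.

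We prove (i) and (ii) together. For (i), let $f\equiv0$. For (ii), following \cite{Miz}, let $f$ solve \eqref{lattice} with $f(0)=q(0)-Q(1,0)$. Since $\nu>0$ in that case, conservation of energy gives $\|f(t)\|_{l^2}\le C\delta$. On $I_k:=[kN,(k+1)N)$ we write
\[
q(t)=Q(c_k,\xi(t))+f(t)+\eta(t),\qquad\xi(t):=\xi_k+c_k(t-kN).
\]
The parameters start from $(c_0,\xi_0)=(1,0)$ and are updated by
\[
c_{k+1}:=c_k+a_k,\qquad\xi_{k+1}:=\xi_k+c_kN+a_k',
\]
where $a_k,a_k'$ are given by \eqref{split} for $\xi=\xi_k$ and $\eta=\eta(kN)$. Put
\[
n_k:=\|\eta(kN)\|_{\beta,\xi_k},\qquad\ell_k^2:=\sum_je^{-2\beta|j/2-\xi_k|}f_j(kN)^2,\qquad\DD(t):=\DD\bigl(q(t),Q(c_k,\xi(t))\bigr).
\]
Initially $n_0\le\delta$ and $\DD(0)\le C\delta^2$. By Gronwall's inequality, replacing $f(kN)$ by $f(t)$ with $t\in I_k$ changes $\ell_k$ by at most a constant factor in either direction. We argue as long as
\begin{equation}\label{boot}
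\delta+|c_k-1|+n_k+\DD(t)^{1/2}\le\rho,
\end{equation}
and we write $o(1)$ for quantities that tend to zero with $\rho$, uniformly in $k$ and $t$.

\emph{The weighted norm.} On $I_k$, the function $\eta$ satisfies $\dot\eta_j=\phi_{j-1}-\phi_{j+1}$, where
\[
\phi_j=[\Phi_j(q_j)-\Phi_j(Q_j+f_j)]+[\Phi_j(Q_j+f_j)-\Phi_j(Q_j)-\Phi_j(f_j)]
\]
and $Q=Q(c_k,\xi(t))$. The second bracket is $\OO(|Q_j||f_j|)$, so its weighted norm is at most $C\ell_k$. The first bracket equals $\bar b_j\eta_j$, where $\bar b_j$ lies between $\Phi_j'(q_j)$ and $\Phi_j'(Q_j+f_j)$ because $\Phi_j'$ is monotone. Now $\Phi'(w)$ is a continuous function of $(\nu+w)_+$. By \eqref{coercive} and \eqref{boot},
\[
\sup_j|\bar b_j(t)-b_j(\xi_k+t-kN)|=o(1),
\]
whatever the size of the gaps. Thus $\eta$ solves a linear system with bounded coefficients and remains in $l^2_\beta$. Duhamel's formula gives
\[
\|\eta(t)-\mathcal U(\xi_k+t-kN,\xi_k)\eta(kN)\|_{\beta,\xi_k}\le o(1)n_k+C\ell_k,\qquad t\in I_k .
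\]
Since $Q$ is $C^1$, the update of the parameters removes the first two terms of \eqref{split}, up to an error $o(1)n_k$. Also $\xi_{k+1}=\xi_k+N+o(1)$. For small $\rho$ we obtain
\begin{equation}\label{rec}
n_{k+1}\le\tfrac12n_k+C\ell_k,\qquad\sup_{I_k}\|\eta\|_{\beta,\xi_k}\le C(n_k+\ell_k).
\end{equation}

\emph{The local norm of $f$.} This step is needed only for (ii). Let $\bar\xi$ be piecewise linear with $\bar\xi(kN)=\xi_k$, so that its slope is $1+o(1)$. Choose $s\in(0,\beta]$ with $c_se^s<1$, and put $\psi_j:=1+\tanh(s(j/2-\bar\xi))$. We have
\begin{gather*}
|\Phi_j(f_j)\Phi_{j+1}(f_{j+1})|\le(c_s+o(1))\bigl(V_j(f_j)+V_{j+1}(f_{j+1})\bigr),\\
\psi_{j+1}-\psi_{j-1}\le se^s\operatorname{sech}^2(s(j/2-\bar\xi)).
\end{gather*}
Therefore
\begin{align*}
\frac d{dt}\sum_j\psi_jV_j(f_j)&=\sum_j\dot\psi_jV_j(f_j)+\sum_j(\psi_{j+1}-\psi_j)\Phi_j(f_j)\Phi_{j+1}(f_{j+1})\\
&\le-s\bigl(1-c_se^s-o(1)\bigr)\sum_j\operatorname{sech}^2(s(j/2-\bar\xi))\,V_j(f_j).
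\end{align*}
Integration gives $\sum_k\ell_k^2\le C\delta^2$. With \eqref{rec}, we obtain in both (i) and (ii)
\begin{equation}\label{sum}
\sum_k(n_k^2+\ell_k^2)\le C\delta^2 .
\end{equation}

\emph{The relative energy.} Inside $I_k$, conservation of $H$ and summation by parts give
\[
\dot\DD=\sum_{j\ \rm odd}\dot Q_j\bigl[\Phi(q_j)-\Phi(Q_j)-\Phi'(Q_j)(q_j-Q_j)\bigr].
\]
The bracket is bounded by $C(1+(\nu+Q_j)^{\alpha-2})(q_j-Q_j)^2$. For $\alpha\ge2$ this is Taylor's formula, since $q_j$ is bounded above. For $\alpha<2$ it follows by scaling from $0\le(1+x)_+^\alpha-1-\alpha x\le Cx^2$, $x\in\R$. If $\nu=0$, the singular factor is harmless, because $|R'|R^{\alpha-2}=|m|R^{\alpha-1}$ decays faster than any exponential by Lemma \ref{l-tail}. In all cases,
\[
|\dot\DD|\le C\sum_je^{-2\beta|j/2-\xi_k|}(q_j-Q_j)^2\le C(n_k+\ell_k)^2 .
\]
At $t=(k+1)N$ the parameters jump by $\OO(n_k)$. For $\partial=\partial_c$ or $\partial_\xi$,
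\begin{equation}\label{jump}
\partial\,\DD(q,Q(c,\xi))=-\sum_j\Phi_j'(Q_j)\,\partial Q_j\,(q_j-Q_j),
\end{equation}
and this is $\OO(n_k+\ell_k)$ on the segment joining the old and new parameters. So the jump of $\DD$ is also $\OO((n_k+\ell_k)^2)$. By \eqref{sum}, $\DD(t)\le C\delta^2$.

\emph{The speed.} In (i), \eqref{rec} gives $n_k\le2^{-k}\delta$, so $|c_k-1|\le C\delta$. In (ii), the bound on $\DD$ gives $\|q-Q(c_k,\xi(t))\|_{l^2}\le C\delta$. Hence
\[
H(Q(c_k,0))=H(q)+\OO(\delta)=H(Q(1,0))+\OO(\delta),
\]
and $|c_k-1|\le C\delta$ by Proposition \ref{p-lin}.

We have shown that the left side of \eqref{boot} is at most $C\delta$, both inside each interval and after each update. We fix a small $\rho$ and then take $\delta_0\ll\rho$. By continuity and induction on $k$, \eqref{boot} holds for all $t\ge0$.

This proves \eqref{orb} for $t\ge0$. Negative times follow from the symmetry $q_j(t)\mapsto q_{-j}(-t)$. In (i), the bound $n_k\le2^{-k}\delta$ shows that the limits $c_+:=\lim c_k$ and $\xi_+:=\lim(\xi_k-c_+kN)$ exist, and that
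\[
|c_k-c_+|+|\xi(t)-\xi_+-c_+t|\le C2^{-k}\delta,\qquad t\in I_k .
\]
Together with \eqref{rec} and \eqref{jump}, this gives \eqref{asym} with $\varkappa=(\log2)/N$. Theorem \ref{th3} is proved.

\section{Discussion}

Theorems \ref{th1} and \ref{th3} show that the Gaussian of \cite{Chat,JP} approximates a stable wave of the uncompressed chain. The proof does not use the Cauchy problem for \eqref{logKdV}, whose difficulties near $v=0$ are described in \cite{CP}. For precompressed chains, Proposition \ref{p-lin} excludes the slowly growing modes that the finite-time estimates of \cite{DP} could not rule out.

The transformation leading to \eqref{zeta} uses only the positivity of the velocity and force profiles, so it applies to other FPU lattices. The Hertzian law enters in the construction of the weights. For $\nu=0$ it enters through homogeneity and Proposition \ref{p-flux}. In the log-KdV regime it enters through the signs of $h''$ and $h'''$.

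Three questions are not settled here. For a fixed $\alpha$, such as $3/2$, Theorem \ref{th3} does not cover the intermediate precompressions between case (C) and the near-sonic regime of \cite{FP}. We have not tracked how the basin of stability depends on $\eps$. Finally, for $\nu=0$ we have justified \eqref{logKdV} only for solitary waves, and its validity for general time-dependent solutions remains open.

\end{document}
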